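# The critical constant in the central limit theorem for ρ-mixing sequences is 3/π

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $X$ be a centered stationary ρ-mixing sequence whose partial sums have variance tending to infinity. We prove that the condition $E[X_0^2\exp(c\sum_{k\le X_0^2}\rho(k)/k)]<\infty$ implies the central limit theorem if and only if $c>3/\pi\approx0.955$. In that range it also implies the weak invariance principle. Earlier theorems required $c\ge 2/\ln 2\approx 2.885$.

## 1. Introduction

All random sequences are real, strictly stationary and indexed by $\mathbb Z$, unless stated otherwise. For such a sequence $Y$, put $S_n(Y)=Y_1+\dots+Y_n$. Let $\rho_Y(n)$ be the maximal correlation between square integrable functions of $(Y_t)_{t\le0}$ and of $(Y_t)_{t\ge n}$.

A *rate* is a nonincreasing function $r:\mathbb N\to[0,1]$ tending to $0$. Put
$$I_r(x)=\sum_{1\le k\le x}\frac{r(k)}k=\ln 2\sum_{1\le i\le \log_2x}r(2^i)+O(1),$$
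and define $I_Y$ in the same way from $\rho_Y$. For the sequence $X$ we write $S_n$, $\rho$, $I$ and $\sigma_n^2=\operatorname{Var}S_n$. We consider the conditions
$$EX_0=0,\qquad EX_0^2<\infty,\qquad\sigma_n\to\infty,\qquad\rho(n)\to0,\tag{1}$$
$$E\big[X_0^2\exp\big(c\,I(X_0^2)\big)\big]<\infty.\tag{$M_c$}$$

### Known results

Under (1), Ibragimov [8] proved that $\sigma_n^2/n$ is slowly varying. He also proved the central limit theorem (CLT) when $I(\infty)<\infty$ or $E|X_0|^{2+\delta}<\infty$.

Peligrad [12] proved the CLT under $(M_c)$ with $c>2/\ln2$, and Shao [14] obtained the corresponding invariance principle. Bradley [3] constructed counterexamples with $\rho(n)=O(r(n))$ for prescribed rates $r$. They show that a weight of this form is needed, but they do not identify the constant.

Recently Matsui [11] reached $c=2/\ln2$ for several rates, and asked where the boundary between the CLT and the counterexamples lies. The hypothesis of his main theorem implies $(M_c)$ with $c=2/\ln 2$, because it forces his weight $g$ to satisfy $g(\sqrt n)\ge C^{-1}\exp(2\sum_{i\le\log_2n}\rho(2^i))$.

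### New results

**Theorem 1.** *Suppose that $X$ satisfies (1) and $(M_c)$ for some $c>3/\pi$. Then $(S_{\lfloor nt\rfloor}/\sigma_n)_{0\le t\le1}$ converges weakly in $D[0,1]$ to standard Brownian motion. In particular, $S_n/\sigma_n\Rightarrow N(0,1)$.*

**Theorem 2.** *Let $r$ be a rate. Suppose that either*

*(a) $0<c<3/\pi$, $I_r(\infty)=\infty$ and $r(n)=n^{-o(1)}$; or*

*(b) $c=3/\pi$ and $r(n)=(\ln\ln n)^{-1/2}$ for large $n$.*

*Then there is a sequence $X$ satisfying (1), with $\rho(n)\le r(n)$ for all large $n$ and $E[X_0^2\exp(cI_r(X_0^2))]<\infty$, such that $S_n/\sigma_n$ converges along a subsequence to a nondegenerate centered compound Poisson law.*

Thus, under (1), **condition $(M_c)$ implies the CLT if and only if $c>3/\pi$.** By convergence of types, no other normalization makes the sums in Theorem 2 converge to $N(0,1)$.

Here are three examples, with $\log=\log_2$, $\alpha>0$ and $0<\beta<1$. The moment assumption is $E[X_0^2g(|X_0|)]<\infty$.

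| Bound on $\rho(n)$ for large $n$ | $g(x)$ for large $x$ |
|---|---|
| $\alpha/\log n$ | $(\log x)^\gamma$ |
| $\alpha/(\log n\cdot\ln\log n)$ | $(\ln\log x)^\gamma$ |
| $\alpha(\log n)^{-\beta}$ | $\exp\big(\gamma(2\log x)^{1-\beta}/(1-\beta)\big)$ |

In each row the CLT holds if $\gamma/\alpha>3\ln2/\pi\approx0.662$, and it can fail if $\gamma/\alpha<3\ln2/\pi$. The main theorem of [11] needs $\gamma/\alpha\ge2$. This settles the regions marked "unknown" in [11, Figure 1], apart from the critical curves themselves. We do not decide the case $c=3/\pi$ for each individual rate.

### Method

The constant splits as $2/\pi+1/\pi$. Section 2 shows that $\sigma_n^2/n$ decays no faster than $e^{-(2/\pi+\varepsilon)I(n)}$. Section 3 is the main step. It shows that dependence inflates the second moment of a sum of *rarely nonzero* variables by at most $e^{(1/\pi+\varepsilon)I(n)}$. Section 4 combines these bounds by truncation, as in [12]. Section 5 builds one sequence that is extremal for both.

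The letter $C$ denotes constants that may change from line to line.

## 2. The variance

**Proposition 3.** *Under (1), for every $\varepsilon>0$ there is $C$ such that $|\ln(\sigma_n^2/n)|\le(2/\pi+\varepsilon)I(n)+C$ for all large $n$.*

*Proof.* Let $\gamma(k)=EX_0X_k$ and $h(t)=\sigma^2_{\lfloor t\rfloor}/t$. By [8], $h$ is slowly varying. Hence $\sigma_n^2/(th(t))-n/t\to0$ as $t\to\infty$, uniformly for $n/t$ bounded [2, Theorem 1.5.2]. For even $\phi\in C_c^\infty(\mathbb R)$, summation by parts gives
$$\sum_{k\in\mathbb Z}\gamma(k)\phi(\tfrac kt)=\sum_{n\ge1}\sigma_n^2\Big[\phi(\tfrac{n+1}t)-2\phi(\tfrac nt)+\phi(\tfrac{n-1}t)\Big]=h(t)\big(\phi(0)+o(1)\big),\tag{2}$$
since $\int_0^\infty u\phi''(u)\,du=\phi(0)$.

Take a nonzero $a\in C_c^\infty((1,\infty))$ with $a\ge0$. For real $v$ put
$$f_v=\sum_ia\big(\tfrac{v-i}t\big)X_i,\qquad g_v=\sum_ja\big(\tfrac{j-v}t\big)X_j.$$
Then
$$\int_0^1Ef_vg_v\,dv=t\sum_{k>0}\gamma(k)(a*a)(k/t).$$
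By (2), applied to the autocorrelation of $a$, both $\int_0^1Ef_v^2\,dv$ and $\int_0^1Eg_v^2\,dv$ equal $th(t)(\|a\|_2^2+o(1))$. The indices in $f_v$ and $g_v$ are separated by more than $2t$, so
$$\Big|\sum_{k>0}\gamma(k)(a*a)(k/t)\Big|\le\rho(\lceil t\rceil)\,h(t)\big(\|a\|_2^2+o(1)\big).$$

Now let $\phi(u)=\int_{|u|}^\infty(a*a)(w)\,dw/w$ and $U(t)=\sum_k\gamma(k)\phi(k/t)$. Then $U(t)\sim\phi(0)h(t)$ by (2), and $tU'(t)=2\sum_{k>0}\gamma(k)(a*a)(k/t)$. Therefore
$$|(\ln U)'(t)|\le\Big(\frac{2\|a\|_2^2}{\phi(0)}+o(1)\Big)\frac{\rho(\lceil t\rceil)}t,\qquad\phi(0)=\iint\frac{a(x)a(y)}{x+y}\,dx\,dy.$$
Smooth truncations of $x^{-1/2}$ to long intervals make $\phi(0)/\|a\|_2^2$ arbitrarily close to $\pi$, the best constant in Hilbert's inequality. Integrating in $t$ finishes the proof. ∎

## 3. Sums of rarely nonzero variables

**Proposition 4.** *For every rate $r$ and every $\varepsilon>0$ there are $C,\eta>0$ with the following property. If $Y\ge0$, $\rho_Y\le r$ and $nP(Y_0\ne0)\le\eta$, then*
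$$E\,S_n(Y)^2\le Cn\,e^{(1/\pi+\varepsilon)I_r(n)}\,EY_0^2.$$

Call a pair $(Y,n)$ *$(\tau,\eta)$-sparse* if
$$Y\ge0,\qquad\rho_Y(1)\le\eta,\qquad nP(Y_0\ne0)\le\eta,\qquad I_Y(n)\le\pi\tau.$$
This property is inherited by $(1_A(Y_t))_t$ for each Borel set $A\subset(0,\infty)$. In this section $S_n=S_n(Y)$.

### 3.1. Two reductions

The first reduction is a form of Marcinkiewicz interpolation.

**Lemma 5.** *Let $1<q<q'$ and $B\ge1$. Suppose that $E\,S_n(1_A(Y))^{q'}\le BnP(Y_0\in A)$ for all Borel $A\subset(0,\infty)$, where $Y\geq0$. Then $ES_n^q\le C_{q,q'}BnEY_0^q$.*

*Proof.* Let $N_k$ count the $i\in[1,n]$ with $Y_i\in(2^{k-1},2^k]$, and let $p_k=EN_k/n$. Fix $0<\theta<1-q/q'$ and put $C_\theta=\sum_{l\ge0}2^{-\theta l}$.

If $S_n>C_\theta2^m$, then either $N_k\ge1$ for some $k>m$, or $N_k>2^{(1-\theta)(m-k)}$ for some $k\le m$. Hence
$$P(S_n>C_\theta2^m)\le n\sum_{k>m}p_k+Bn\sum_{k\le m}2^{-q'(1-\theta)(m-k)}p_k.$$
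Multiply by $2^{qm}$ and sum over $m\in\mathbb Z$. ∎

**Lemma 6.** *Let $q,B\ge1$ and $0<2\eta<\tau$. Suppose that $ES_n^q\le BnEY_0^q$ for all $(\tau,\eta)$-sparse pairs. Let $Y\ge0$, let $m_0$ be a power of two with $\rho_Y(m_0)\le\eta$, and let $nP(Y_0\ne0)\le\eta$. Then*
$$ES_n^q\le(2m_0)^q\,(2^qB)^{1+I_Y(n)/(\pi(\tau-2\eta))}\,nEY_0^q.$$

*Proof.* Put $V(m)=ES_m^q/m$. Since $V(m)\le m^{q-1}EY_0^q$, we may assume $n\ge m_0$.

Let $m_0\le m<m'\le n$ be powers of two with $I_Y(m')-I_Y(m)\le\pi(\tau-\eta)$. The alternate block sums $Y'_k=\sum_{i=1}^mY_{2km+i}$ satisfy $\rho_{Y'}(k)\le\rho_Y(km)$. With $n'=m'/(2m)$, monotonicity gives
$$I_{Y'}(n')\le\eta+I_Y(m')-I_Y(m)\le\pi\tau.$$
So $(Y',n')$ is $(\tau,\eta)$-sparse. Splitting $S_{m'}$ into even and odd blocks gives $V(m')\le2^qBV(m)$.

Go from $m_0$ to the largest power of two $\bar m\le n$ by steps of this kind, each as long as possible. One doubling increases $I_Y$ by at most $\eta$. So every step except the last increases it by at least $\pi(\tau-2\eta)$, which bounds the number of steps. Finally, $ES_n^q\le ES_{2\bar m}^q\le2^qES_{\bar m}^q$. ∎

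### 3.2. Gaps between rare events

Let $Y$ be $\{0,1\}$-valued with $p=P(Y_0=1)>0$. Write $P^0$ and $E^0$ for conditioning on $Y_0=1$. Under $P^0$ there are infinitely many ones in both directions. The successive distances $(D_k)_{k\in\mathbb Z}$ between them form a stationary sequence, because the induced transformation preserves $P^0$. Here $D=D_0$ is the distance from $0$ to the next one.

**Lemma 7.** *For each $\varepsilon\in(0,1]$ there is an integer $Q\ge2$, depending only on $\varepsilon$, with the following property. For $j\ge0$ and bounded nonnegative $F=F(D_{-1},D_{-2},\dots)$ and $G=G(D_1,D_2,\dots)$,*
$$E^0[FG;\,Q^{j-1}<D\le Q^j]\le\beta_j\Big(E^0[F^2;D>Q^{j-2}]\;E^0[G^2;D>Q^{j-2}]\Big)^{1/2},$$
*where*
$$\beta_j=\frac{(1+\varepsilon)\ln Q}{\pi}\Big(\rho_Y(\lceil Q^{j-2}\rceil)+2Q^jp\Big).$$

*Proof.* Put $\pi_\delta=\int_{2\delta}^{1-2\delta}(y(1-y))^{-1/2}dy$, which tends to $\pi$ as $\delta\to0$. Choose $\delta<1/4$, and then $Q\ge1/\delta$, so that $\ln(Q/\delta)/\pi_\delta\le(1+\varepsilon)(\ln Q)/\pi$.

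Let $b=\delta Q^{j-1}$ and $a(x)=x^{-1/2}1_{[b,Q^j]}(x)$. Then $\int a^2=\ln(Q/\delta)$, and $(a*a)(D-b)\ge\pi_\delta$ whenever $Q^{j-1}<D\le Q^j$.

For real $v$, let $i$ be the position of the last one in $(-\infty,v]$, and $i'$ the position of the first one in $(v+b,\infty)$. Put
$$f_v=a(v-i)\,F(\text{gaps before }i),\qquad g_v=a(i'-v-b)\,G(\text{gaps after }i').$$
Each is set to zero if the required ones do not exist. Each is nonzero with probability at most $2Q^jp$, so $Ef_vEg_v\le2Q^jp\|f_v\|_2\|g_v\|_2$. Since $b\ge Q^{j-2}$,
$$Ef_vg_v\le\big(\rho_Y(\lceil Q^{j-2}\rceil)+2Q^jp\big)\|f_v\|_2\|g_v\|_2.$$

Summing over the value of $i$ and using stationarity gives
$$\int_0^1Ef_v^2\,dv=pE^0\Big[F^2\int_0^Da^2\Big]\le p\ln(Q/\delta)\,E^0[F^2;D>Q^{j-2}].$$
The same holds for $g_v$ and $G$. Keeping only the event that $i$ and $i'$ are consecutive ones gives
$$\int_0^1Ef_vg_v\,dv\ge pE^0\big[FG\,(a*a)(D-b)\big].$$
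The Cauchy–Schwarz inequality in $v$ completes the proof. ∎

Suppose that $(Y,n)$ is $(\tau,\eta)$-sparse, and let $J=\lceil\log_Qn\rceil$. For $j\ge3$ we have $\rho_Y(Q^{j-2})\ln Q\le\sum_{Q^{j-3}\le k<Q^{j-2}}\rho_Y(k)/k$. Therefore
$$\max_{0\le j\le J}\beta_j\le C_Q\eta,\qquad\sum_{j=0}^J\beta_j\le(1+\varepsilon)\tau+C_Q\eta.\tag{3}$$

We first deduce a crude bound on third moments.

**Lemma 8.** *There are absolute constants $\eta_0>0$ and $C_0\ge1$ such that $ES_n^3\le C_0e^{C_0\tau}nEY_0^3$ for all $\tau>0$ and all $(\tau,\eta_0)$-sparse pairs.*

*Proof.* Take $\varepsilon=1$ and $\tau_0=1/64$. Choose $\eta_0\le\tau_0/4$ with $2\tau_0+C_Q\eta_0\le1/16$.

Let $(Y,n)$ be $(\tau_0,\eta_0)$-sparse and $\{0,1\}$-valued. Let $R$ be the least $k\ge1$ with $D_k>n$. Apply Lemma 7, summed over $j\le J$, to the indicators that the $m$ gaps on the left and on the right of $D$ are at most $n$. This gives
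$$P^0(R>2m+1)\le\tfrac1{16}P^0(R>m).$$
Hence $P^0(R\ge2^k)\le16^{-k}$ and $E^0R^3\le16$.

Now $S_n^4\le4\sum_{l=1}^{S_n}l^3$. Seen from the $l$-th one from the right in $[1,n]$, the variable $R$ is at least $l$. Thus $ES_n^4\le4npE^0R^3\le64np$.

Lemma 5 gives a third-moment bound for all $(\tau_0,\eta_0)$-sparse pairs. Lemma 6 with $m_0=1$ extends it to every $\tau$. ∎

### 3.3. The sharp exponent

**Lemma 9.** *For $\varepsilon\in(0,1/2]$ and $\tau>0$ there is $\eta>0$ such that every $\{0,1\}$-valued $(\tau,\eta)$-sparse pair satisfies*
$$ES_n^2\le C\varepsilon^{-1}e^{(1+4\varepsilon)\tau}np,$$
*where $C$ is absolute.*

*Proof.* We count the ones near the origin, with a mild discount for each long gap crossed. Put
$$M=\max(1/\varepsilon,\,C_0e^{C_0\tau}),\qquad z=1-\varepsilon,\qquad w=1-1/M\ge z.$$
For $j\ge-1$, let $\psi_j(d)=w$ if $d\le Q^j$, and $\psi_j(d)=z$ otherwise. Define
$$L_j=\sum_{k\ge0}\prod_{i=1}^k\psi_j(D_{-i}),\qquad R_j=\sum_{k\ge0}\prod_{i=1}^k\psi_j(D_i).$$
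These variables lie in $[1,M]$, are nondecreasing in $j$, and have the same mean. Put $A_j=2E^0R_j-1\ge1$. Note that $A_{-1}<2/\varepsilon$.

By stationarity, $\psi_j(D)L_j$ has the same law as $L_j-1$, and likewise for $R_j$. Taking second moments gives
$$A_j=E^0\big[(1-\psi_j(D)^2)L_j^2\big]=E^0\big[(1-\psi_j(D)^2)R_j^2\big].\tag{4}$$
Telescope the difference between the products for $\psi_j$ and for $\psi_{j-1}$, and shift the changed factor to index $0$. This gives
$$A_j-A_{j-1}=2(w-z)\,E^0[L_{j-1}R_j;\,Q^{j-1}<D\le Q^j].\tag{5}$$

Let $0\le j\le J$. Lemma 7 with $F=G=1$, together with (3), gives $P^0(Q^{j-2}<D\le Q^j)\le2C_Q\eta$. By (4),
$$E^0[L_j^2;D>Q^{j-2}]\le\frac{A_j}{\varepsilon(2-\varepsilon)}+2M^2C_Q\eta,$$
and the same bound holds for $R_j$. Apply Lemma 7 to (5), using $L_{j-1}\le L_j$ and $w-z\le\varepsilon$. For $\eta$ small in terms of $\varepsilon$ and $\tau$,
$$A_j-A_{j-1}\le\Big(\frac2{2-\varepsilon}+4\varepsilon M^2C_Q\eta\Big)\beta_jA_j\le(1+\varepsilon)\beta_jA_j.$$
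After decreasing $\eta$ again, (3) gives $A_j\le A_{j-1}e^{(1+2\varepsilon)\beta_j}$, and then
$$A_J\le4\varepsilon^{-1}e^{(1+4\varepsilon)\tau}.$$

Suppose that $S_n\le M$. Seen from the $l$-th one from the right in $[1,n]$, the variable $R_J$ is at least $lw^{M-1}\ge l/e$. Since $S_n^2\le2\sum_{l\le S_n}l$,
$$E[S_n^2;S_n\le M]\le2e\,npE^0R_J\le2e\,npA_J.$$
Taking $\eta\le\eta_0$, Lemma 8 gives $E[S_n^2;S_n>M]\le ES_n^3/M\le np$. ∎

*Proof of Proposition 4.* Fix $\varepsilon\le1/2$ and put $\theta=\varepsilon/C_0$. By Hölder's inequality and Lemmas 8 and 9, $\{0,1\}$-valued $(\tau,\eta)$-sparse pairs satisfy
$$ES_n^{2+\theta}\le(ES_n^2)^{1-\theta}(ES_n^3)^\theta\le C_\varepsilon e^{(1+5\varepsilon)\tau}np,$$
provided that $\eta=\eta(\varepsilon,\tau)\le1$ is small. By Lemma 5, the hypothesis of Lemma 6 holds with $q=2$ and $B=C'_\varepsilon e^{(1+5\varepsilon)\tau}$.

The constant $C'_\varepsilon$ does not depend on $\tau$. So we can fix $\tau$ with $\ln(4B)\le(1+6\varepsilon)(\tau-2)$. Choose a power of two $m_0$ with $r(m_0)\le\eta$. Lemma 6 now gives the claim with exponent $(1+6\varepsilon)/\pi$, and $\varepsilon$ was arbitrary. ∎

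## 4. Proof of Theorem 1

Choose $\varepsilon,\delta\in(0,1/2)$ with
$$(1/\pi+\varepsilon+12\delta)+(2/\pi+\varepsilon)(1+2\delta)\le c.\tag{6}$$
Let $n$ be large and $m=\lceil n^{1-\delta}\rceil$. Let $X''_t$ be $X_t1\{X_t^2>m\}$ minus its mean, and let $X'_t=X_t-X''_t$. Write $S'_k$ and $S''_k$ for the partial sums. By $(M_c)$,
$$v:=E[X_0^2;X_0^2>m]=o(e^{-cI(m)}).$$
Put $b=\rho(m)$. Since $I(m)\ge b\ln m$,
$$I(n)-I(m)\le b\ln(n/m)\le2\delta I(m).\tag{7}$$

**The large values.** We have $mP(X_0^2>m)\le v\to0$. Proposition 4, applied to $|X_t|1\{X_t^2>m\}$, gives
$$E\Big(\sum_{i=1}^k|X_i''|\Big)^2\le Ck\,v\,e^{(1/\pi+\varepsilon)I(m)}\qquad(k\le m).\tag{8}$$

For longer sums we use the inequality of Peligrad and Utev [13, Proposition 2.3]. For a centered square integrable stationary sequence $B$, with $\mathcal F_0=\sigma(B_i:i\le0)$, it states that
$$\Big\|\max_{l\le2^d}|S_l(B)|\Big\|_2\le C2^{d/2}\Big(\|B_1\|_2+\sum_{i=0}^{d-1}2^{-i/2}\|E(S_{2^i}(B)\mid\mathcal F_0)\|_2\Big),$$
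with $C$ absolute.

Let $B$ consist of the sums of $X''$ over alternate blocks of length $m$. Then $\rho_B(1)\le b$. Hence $\|S_{2^i}(B)\|_2^2\le2^i(1+b)^i\|B_1\|_2^2$ and $\|E(S_{2^i}(B)\mid\mathcal F_0)\|_2\le b\|S_{2^i}(B)\|_2$. The right side above is therefore at most $C2^{d/2}e^{2bd}\|B_1\|_2$.

For $m<k\le n$ take $d=\lceil\log_2(k/m)\rceil$. By (7), $bd\le1+3\delta I(m)$. Treat even and odd blocks separately. The maximum over incomplete blocks is controlled by summing (8) over the $\lceil k/m\rceil$ blocks. We obtain, uniformly in $1\le k\le n$,
$$E\max_{j\le k}|S_j''|^2\le Ck\,v\,e^{(1/\pi+\varepsilon+12\delta)I(m)}=o(1)\,\frac kn\,\sigma_n^2.\tag{9}$$
The last step uses Proposition 3, (6) and (7).

**The truncated values.** By (9) and regular variation of $\sigma_n$,
$$s_k:=\|S'_k\|_2\le C(k/n)^{3/8}\sigma_n\qquad(1\le k\le n).$$
We use the standard doubling argument for $a_k=\|S'_k\|_4$ (cf. [12]). Put $\gamma=\delta/8$, and fix $\ell$ with $2+14\sqrt{\rho(\ell)}\le2^{1+4\gamma}$.

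Let $U=S'_k$ and $V=S'_{2k+\ell}-S'_{k+\ell}$. Then $EU^2V^2\le\rho(\ell)a_k^4+s_k^4$. Both $|EU^3V|$ and $|EUV^3|$ are at most $a_k^2(EU^2V^2)^{1/2}$. Thus
$$E(U+V)^4\le2^{1+4\gamma}a_k^4+8a_k^2s_k^2+6s_k^4\le(2^{1/4+\gamma}a_k+2s_k)^4.$$
It follows that $a_{2k}\le2^{1/4+\gamma}a_k+2s_k+2\ell a_1$.

We have $a_1^4\le Cm$, so $n^{1/4+\gamma}a_1\le Cn^{1/2-\delta/8}\le C\sigma_n$. Iterate the recursion, using $1/4+\gamma<3/8$, and expand $k$ in binary. This gives
$$E|S'_k|^4\le C(k/n)^{1+4\gamma}\sigma_n^4\qquad(1\le k\le n).\tag{10}$$

**Conclusion.** Let $W_n(t)=S_{\lfloor nt\rfloor}/\sigma_n$. These processes have the following properties.

- They are asymptotically equicontinuous in probability, by (9), (10) and Kolmogorov's criterion.
- For each $t$, the variables $W_n(t)^2$ are uniformly integrable, by (9) and (10).
- $EW_n(t)=0$ and $EW_n(t)^2\to t$.
- Increments over separated intervals are asymptotically independent, since $\rho(n)\to0$.

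By [1, Theorem 19.2], these properties imply convergence to Brownian motion. ∎

## 5. Proof of Theorem 2

### 5.1. Parameters

We use a number $\omega\in(0,1/2]$ and two rates $\kappa,\chi$ with
$$\kappa\le1/4,\qquad\kappa(n)=n^{-o(1)},\qquad I_\kappa(\infty)=I_\chi(\infty)=\infty.$$
Write
$$K=I_\kappa,\qquad n_*=\lceil n^{1-\omega}\rceil,\qquad\kappa_*=\kappa(n_*),\qquad\bar r(n)=\pi\kappa_*\big(1+\tfrac32\kappa_*\big).$$
Note that $e^{K(n)}=n^{o(1)}$. For an integer $N$ put $T=T(N)=\lceil Ne^{2K(N)}\rceil$. We claim that the parameters can be chosen so that
$$\bar r(n)+\chi(n)\le r(n)\quad\text{for large }n,\tag{11}$$
$$\Theta(N):=cI_r\big(Te^{-2K(T)-2K(N)}\big)-K(N)-2K(T)\to-\infty.\tag{12}$$

*Case (a).* Choose $\omega$ with $3(1-\omega)^2/\pi>c$. Put
$$\kappa(j)=\min\Big(\frac14,\ \frac{1-\omega}\pi\,r\big(\lceil j^{1/(1-\omega)}\rceil\big)\Big),\qquad\chi=\frac{\omega r}2.$$
Then $\pi\kappa_*\le(1-\omega)r(n)$, which gives (11). Comparison with integrals gives
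$$K(N)=\frac{(1-\omega)^2}\pi I_r(N^{1/(1-\omega)})+O(1).$$
For large $N$ we have $N\le T\le N^{1/(1-\omega)}$. Hence $\Theta(N)\le(c-3(1-\omega)^2/\pi)I_r(T)+O(1)$, which gives (12).

*Case (b).* Take $\omega=1/2$ and $\chi=r^2/10$. Let $\kappa=r/\pi-2(r/\pi)^2$ for large arguments, extended by a constant to small ones. Then $\bar r=r-r^2/(2\pi)+O(r^3)$, which gives (11).

Put $k=r(T)/\pi$. Uniformly for $\sqrt T\le x\le T$,
$$I_r(x)=\pi\big(k+O(k^3)\big)\ln x,\qquad K(x)=\big(k-2k^2+O(k^3)\big)\ln x.$$
So $N=T^{1-2k+O(k^2)}$, and the argument of $I_r$ in (12) is $T^{1-4k+O(k^2)}$. Therefore
$$\frac{\Theta(N)}{\ln T}=(3k-12k^2)-(k-4k^2)-(2k-4k^2)+O(k^3)=-4k^2+O(k^3),$$
which gives (12).

Below, $n_0$ is a large integer depending only on $\kappa$ and $\omega$.

### 5.2. Gaussian sequences with small variance

Integrals over the unit circle are taken with respect to normalized Lebesgue measure.

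**Lemma 10.** *For each $J\ge1$ there is a centered Gaussian sequence $Y$, with spectral density $f_J\le\sqrt2$, such that*
$$\rho_Y(n)\le\bar r(n)\ \ (n\ge n_0),\qquad\operatorname{Var}S_n(Y)\to\infty,\qquad\operatorname{Var}S_n(Y)\le C_Jne^{-2K(n)}.$$
*Moreover, $\|1/f_J-1\|_1\to0$ as $J\to\infty$.*

*Proof.* Put $q_j=e^{-1/j}$ and $\delta_j=\kappa(j)-\kappa(j+1)$. Define
$$\Phi(z)=\prod_{j\ge J}(1-q_jz)^{\delta_j},\qquad f_J(\theta)=|\Phi(e^{i\theta})|^2\quad(|\theta|\le\pi).$$
Since $|\theta|/C\le|1-q_je^{i\theta}|\le2$, we have $(|\theta|/C)^{2\kappa(J)}\le f_J\le4^{\kappa(J)}$. Dominated convergence gives the last assertion. Integration against the Fejér kernel gives $\operatorname{Var}S_n(Y)\ge\sqrt n/C$.

Also $|1-q_je^{i\theta}|\le(1+n|\theta|)/\min(j,n)$, and $\sum_{j\ge J}\delta_j\ln\min(j,n)=K(n)+O_J(1)$. Hence
$$f_J(\theta)\le C_Je^{-2K(n)}(1+n|\theta|)^{1/2}.$$
Integration against the Fejér kernel gives the upper bound on the variance.

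For Gaussian sequences, the maximal correlation is the supremum of correlations of linear forms [9]. We estimate these by the method of Helson and Sarason [7]. The covariance of two finite linear forms of variance one, in the past and in the future, is
$$\int z^nP_1P_2|\Phi|^2=\int z^nF\,\overline\Phi/\Phi.$$
Here $P_1,P_2$ are polynomials, and $F=P_1P_2\Phi^2$ is bounded and analytic in the disc with $\|F\|_1\le1$.

Write $\overline\Phi/\Phi=u_1u_2$, where $u_1$ contains the factors with $j<n_*$. Since $|\arg(1-q_jz)|\le\pi/2$, we have $|u_2-1|\le\pi\kappa_*$ on the circle. The function
$$u_1(z)=\prod_{J\le j<n_*}(1-q_j/z)^{\delta_j}(1-q_jz)^{-\delta_j}$$
is analytic and bounded by $4n$ on $e^{-1/(2n_*)}\le|z|\le1$. Moving the contour to the inner circle gives $|\int z^nFu_1|\le4ne^{-n/(2n_*)}$. Thus, for $n\geq n_0$,
$$\rho_Y(n)\le\pi\kappa_*+4ne^{-n/(2n_*)}\le\bar r(n).\qquad∎$$

### 5.3. Rare clusters

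Call $Z$ a *block factor* if $Z_t$ is a fixed function of $(\xi_{t-\ell},\dots,\xi_t)$, for some $\ell$ and some i.i.d. sequence $\xi$ with countably many values. Let $\zeta$ be a centered compound Poisson variable with Lévy measure $e^{-u}1_{(0,1)}(u)\,du$.

**Lemma 11.** *For each $N$ there are a number $\lambda\asymp e^{-K(N)}$ and a centered block factor $Z$ such that*
$$|Z_t|\le1,\qquad EZ_0^2\le\frac2{\lambda T},\qquad\rho_Z(n)\le\bar r(n)\ \ (n\ge n_0).$$
*As $N\to\infty$, $\lambda S_T(Z)\Rightarrow\zeta$, with convergence of variances.*

*Proof.* **Construction.** Put
$$L(d)=\prod_{i=1}^{\min(d,N)}\Big(1+\frac{\kappa(i)}i\Big)^{-1},\qquad p(d)=L(d-1)-L(d)=\frac{\kappa(d)}dL(d)1\{d\le N\}.$$
Thus $p$ is a defective renewal law with tail $L$ and defect $\lambda=L(N)\asymp e^{-K(N)}$. Uniformly in $N$,
$$1/L(m)\le e^{K(m)}=m^{o(1)}.$$

Put $q=1-\lambda$ and $H=\lceil1/\lambda\rceil$. For a nonempty finite set $A\subset\mathbb Z$, let $w(A)$ be the product of $p(d)$ over the successive gaps $d$ of $A$. Define
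$$\mu(A)=\lambda\,w(A)\,1\{|A|\le H\}.$$
The measure $\mu$ is invariant under translations and reflections. The sets with a given minimum and size $b\le H$ have total mass $\lambda q^{b-1}$.

Let $\Pi$ be a Poisson process of sets with intensity $\mu/T$. Let $Z_t$ be the indicator of $\{t\in\bigcup_{A\in\Pi}A\}$ minus its mean. Grouping the sets by their minima shows that $Z$ is a block factor with $\ell=NH$. Also $EZ_0^2\le H/T\le2/(\lambda T)$.

**The limit law.** We have $\ell/T\to0$. So, with probability tending to one, the sets that meet $[1,T]$ are disjoint and are exactly those with minimum in $[1,T]$, and all are contained in $[1,T]$.

The total size of the sets with minimum in $[1,T]$, multiplied by $\lambda$, is compound Poisson with Lévy measure $\sum_{b\le H}\lambda q^{b-1}\delta_{\lambda b}$. This measure converges weakly to $e^{-u}1_{(0,1)}(u)\,du$. Moreover, $\lambda$ times the number of covered points of $[1,T]$ is at most twice a Poisson variable of bounded mean. So means and variances converge too.

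**A renewal estimate.** Fix $n\ge n_0$ and $x,y\ge0$, and put $m=x+n+y$. Define
$$k(x,y)=\sum_{A_0\subset[1,n-1]}w\big(\{-x\}\cup A_0\cup\{n+y\}\big).$$
We claim that
$$\sum_{y\ge0}\frac{k(x,y)}{L(x)}\sqrt{\frac{x+1}{y+1}}\le\bar r(n).\tag{13}$$

Let $u=\sum_{j\ge0}p^{*j}$. Decomposing at the last renewal gives $u*L\equiv1$, so $\sum_{i\le l}u(i)\le1/L(l)$. Writing $l$ as the sum of the gaps of a renewal path gives
$$lu(l)=\sum_dd\,p(d)\,(u*u)(l-d)\le(L*u*u)(l)\le1/L(l).$$
It follows that
$$(u*u)(l)\le\frac4{lL(l)^2}\qquad(l\ge1).\tag{14}$$

For $i\ge1$, let $v_x(i)$ be the probability that the renewal process started at $-x$ avoids $(-x,0]$ and visits $i$. Decomposing at the last renewal in $[-x,j]$ gives
$$L(x+j)+\sum_{1\le i<j}v_x(i)L(j-i)\le L(x)\qquad(j\ge1).\tag{15}$$

Now write $m\,k(x,y)$ as a sum over paths with one marked gap $d$, which carries the weight $dp(d)$. By (14), marked gaps $d<n_*$ contribute at most $8n_*/(mL(m)^2)$.

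For $d\ge n_*$ we have $dp(d)\le\kappa_*L(d)$. Fix the right endpoint $j$ of the marked gap. By (15), the part of the path up to $j$ has total weight at most $\kappa_*L(x)$. By reflection, the weight of the rest of the path, summed over $j$, is
$$1+\sum_{i=1}^{n-1}v_y(i)\le\frac{L(y)}{L(y+n)}.$$
This inequality follows from (15) with $(y,n)$ in place of $(x,j)$. We have shown that
$$\frac{k(x,y)}{L(x)}\le\frac{\kappa_*}m\frac{L(y)}{L(y+n)}+\frac{8n_*}{m^2L(m)^3}.\tag{16}$$

For $0\le s<1/2$, comparison with an integral, using $m\ge(x+1)+(y+1)$, gives
$$\sum_{y\ge0}\frac1m\Big(\frac m{y+1}\Big)^s\sqrt{\frac{x+1}{y+1}}\le\int_0^\infty(1+t)^{s-1}t^{-s-1/2}\,dt=\mathrm B(\tfrac12-s,\tfrac12).$$
We estimate the contributions of (16) to (13) as follows.

- The second term is at most $n^{-\omega+o(1)}/m$. It contributes at most $n^{-\omega+o(1)}$.
- For $y<n_*$, the first term contributes at most $n^{-\omega/2+o(1)}$, since $\sqrt{x+1}/m\le n^{-1/2}$.
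- For $y\ge n_*$ we have $L(y)/L(y+n)\le(1+1/n_*)(m/(y+1))^{\kappa_*}$, and the integral bound applies with $s=\kappa_*$.

So the left side of (13) is at most $\kappa_*\mathrm B(\frac12-\kappa_*,\frac12)+n^{-\omega/2+o(1)}$, uniformly in $x$ and $N$. Finally,
$$\mathrm B(\tfrac12-s,\tfrac12)=\pi\big(1+2s\ln2+O(s^2)\big).$$
Since $2\ln2<3/2$ and $\kappa_*=n^{-o(1)}$, this proves (13).

**The mixing coefficient.** Put $A^-=A\cap(-\infty,0]$ and $A^+=A\cap[n,\infty)$. Let $B\subset(-\infty,0]$ have maximum $-x$ and size $b\le H$. Summing over the continuations of $B$ gives
$$\mu(A^-=B)=w(B)\big[\lambda+(L(x)-\lambda)(1-q^{H-b})\big]\ge w(B)L(x)(1-q^{H-b}),$$
and
$$\mu(A^-=B,\ \min A^+=n+y)\le w(B)k(x,y)(1-q^{H-b})\le\frac{k(x,y)}{L(x)}\mu(A^-=B).$$

Let $\mathcal H_\pm\subset L^2(\mu)$ consist of the functions of $A^\pm$ that vanish when $A^\pm=\emptyset$. Take $f\in\mathcal H_-$ and $g\in\mathcal H_+$. Integrate over the sets with both parts nonempty, with $x=-\max A^-$ and $y=\min A^+-n$. By (13) and its reflection,
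$$\int|fg|\,d\mu\le\Big(\int f^2\sqrt{\tfrac{x+1}{y+1}}\,d\mu\Big)^{1/2}\Big(\int g^2\sqrt{\tfrac{y+1}{x+1}}\,d\mu\Big)^{1/2}\le\bar r(n)\|f\|\|g\|.$$
So the orthogonal projections onto $\mathcal H_\pm$ satisfy $\|P_-P_+\|\le\bar r(n)$.

For square integrable functions $F,G$ of $\Pi$, the Fock space formula [10, Theorem 1.1] states that
$$\operatorname{Cov}(F,G)=\sum_{j\ge1}\frac1{j!}\langle F_j,G_j\rangle_{L^2((\mu/T)^j)}.$$
Here $F_j(A_1,\dots,A_j)$ is the expected iterated difference of $F$ when $A_1,\dots,A_j$ are added to $\Pi$.

If $F$ depends only on $(Z_t)_{t\le0}$, then $F_j\in\mathcal H_-^{\otimes j}$. If $G$ depends only on $(Z_t)_{t\ge n}$, then $G_j\in\mathcal H_+^{\otimes j}$. Since $\|(P_-P_+)^{\otimes j}\|\le\|P_-P_+\|$, the Cauchy–Schwarz inequality gives $\rho_Z(n)\le\bar r(n)$. ∎

### 5.4. Cancelling the variance at large scales

The variance of $S_n(Z)$ eventually grows linearly, which would swamp the later stages of the construction. We cancel it with a slow linear filter, and hide the filter in Gaussian noise.

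**Lemma 12.** *Let $Z$ be a centered block factor with $|Z_t|\le1$ and $\rho_Z(n)\le\bar r(n)$ for $n\ge n_0$. For every $\alpha>0$ there is a centered sequence $W$, jointly stationary with $Z$, such that*
$$\|W_0-Z_0\|_4\le\alpha,\qquad\rho_W(n)\le\bar r(n)+\chi(n)\ \ (n\ge n_0),$$
$$\operatorname{Var}S_n(W)\to\infty,\qquad\operatorname{Var}S_n(W)=O(ne^{-2K(n)}).$$

*Proof.* Let $\xi$ and $\ell$ be as in the definition of a block factor. Put $\beta=\alpha/4$, and take $0<\eta\le\beta/(20(\ell+1))$. Since $I_\chi(\infty)=\infty$, there are numbers $c_i$, zero outside some interval $[1,M]$, with
$$\sum_ic_i=1,\qquad0\le c_i\le\eta\chi(i+\ell)/i\quad(i\geq1).$$
Take $Y$ from Lemma 10, independent of $\xi$, with $J$ so large that $M\|1/f_J-1\|_1\le1$. Define
$$W_t=Z_t-\sum_ic_iZ_{t-i}+\beta Y_t.$$

Splitting the indices into residue classes modulo $\ell+1$ gives $\|\sum_ic_iZ_{-i}\|_4\le C_\ell(\sum_i c_i^2)^{1/2}\le C_\ell\eta$. Also $\|Y_0\|_4\le2$. So $\|W_0-Z_0\|_4\le\alpha$ if $\eta$ is small. The partial sums of $W-\beta Y$ are bounded by $2M$, which gives both assertions on the variance.

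It remains to bound $\rho_W(n)$ for $n\ge n_0$. Put $n_1=\min(n,\ell+1)$ and $\mathcal C=\sigma(Z_t:t\ge n_1)$. Note that $\rho_Z(n_1)=\rho_Z(n)$. Let $f$ and $g$ be bounded centered functions of $(W_t)_{t\le0}$ and $(W_t)_{t\ge n}$. Decompose them orthogonally:
$$f_1=E(f\mid\xi),\qquad f_3=f-f_1,$$
$$g_1=E(g\mid\mathcal C),\qquad g_2=E(g\mid\xi)-g_1,\qquad g_3=g-E(g\mid\xi).$$
The variable $f_1$ depends only on $(Z_t)_{t\le0}$. Given $\xi$, the variables $f_3$ and $g_3$ are centered functions of $(Y_t)_{t\le0}$ and $(Y_t)_{t\ge n}$. Hence
$$|Efg|\le\bar r(n)\big(\|f_1\|_2\|g_1\|_2+\|f_3\|_2\|g_3\|_2\big)+\|f_1\|_2\|g_2\|_2.$$
It therefore suffices to prove
$$\|g_2\|_2\le\chi(n)\|g_3\|_2.\tag{17}$$

Condition on $\mathcal C$. Then $g$ is a function of $(Y_t+a_t)_{t\ge n}$, where
$$a_t=-\beta^{-1}\sum_{j<n_1}c_{t-j}Z_j\qquad(t\ge n).$$
We set $a_t=0$ for $t<n$, so that $a$ is supported in $[n,n+M)$.

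Regard $(\xi_i)_{i\ge n_1-\ell}$ as a single coordinate with number $h=0$, and $\xi_{n_1-\ell-h}$ as coordinate $h\ge1$. Given $\mathcal C$, these coordinates are independent, and only finitely many affect $a$.

Resample coordinate $h$ from its conditional law, and let $\Delta_h$ be the resulting change in $a$. At most $\ell+1$ of the $Z_j$ change, and all of them have $j\le n_1-\max(h,1)$. For such $j$ and $t\ge n$, we have $t-j+\ell\ge n$ and $t-j\ge(t-n+h+1)/2$. Consequently
$$|\Delta_h(t)|\le\frac{4(\ell+1)\eta\chi(n)}{\beta\,(t-n+h+1)}\le\frac{\chi(n)}{5(t-n+h+1)}.\tag{18}$$

For $v$ supported in $[n,n+M)$, the Cameron–Martin norm of $v$ relative to $Y$ satisfies
$$\|v\|_*^2=\int|\hat v|^2/f_J\le\big(1+M\|1/f_J-1\|_1\big)\|v\|_{\ell^2}^2\le2\|v\|_{\ell^2}^2.$$
The law of $Y+v$ has a density $\mathcal E_v$ with respect to that of $Y$, and $E\mathcal E_v\mathcal E_{v'}=\exp\langle v,v'\rangle_*$.

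The Hilbert matrix $(1/(i+h+1))_{i,h\ge0}$ has norm $\pi$. By (18), the matrix $\Gamma=(\langle\Delta_h,\Delta_{h'}\rangle_*)$ has norm at most $2\pi^2\chi(n)^2/25\le\chi(n)^2$.

Fix $\xi$ and the resampled values. The variables $\mathcal E_{\Delta_h}-1$ have Gram matrix $(e^{\Gamma_{hh'}}-1)$. Entrywise powers of $\Gamma$ are submatrices of its tensor powers. So this Gram matrix has norm at most $e^{\|\Gamma\|}-1\le2\chi(n)^2$.

Let $\phi=E(g\mid\xi)$, and let $\phi^{(h)}$ be its value after resampling coordinate $h$. With $E_Y$ denoting integration over $Y$,
$$\phi^{(h)}-\phi=E_Y\big[g_3(\mathcal E_{\Delta_h}-1)\big].$$
Therefore $\sum_h(\phi^{(h)}-\phi)^2\le2\chi(n)^2E_Yg_3^2$. The Efron–Stein inequality [6, 15], applied conditionally on $\mathcal C$, gives
$$Eg_2^2\le\tfrac12\sum_hE(\phi^{(h)}-\phi)^2\le\chi(n)^2Eg_3^2.$$
This is (17). ∎

### 5.5. The counterexample

Let $G(x)=x^2\exp(cI_r(x^2))$. This function is nondecreasing in $|x|$ and satisfies
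$$x^2\le G(x)\le C(x^2+x^4),\qquad G(2x)\le C_1G(x)$$
for some $C_1\ge1$.

We construct independent centered sequences $X^{(k)}$, integers $T_k\to\infty$ and numbers $s_k>0$ by induction. Each $X^{(k)}$ is a multiple of a sequence given by Lemma 12. At stage $k$, choose $M_k\ge1$ such that
$$\sum_{j<k}\operatorname{Var}S_n(X^{(j)})\le\frac{M_k}k\,ne^{-2K(n)}\quad\text{for all }n.\tag{19}$$
Choose $\varepsilon_k>0$ with $\varepsilon_k\le(4C_1)^{-k}$ and $\varepsilon_k\le4^{-k}s_j^2/T_j^2$ for all $j<k$.

For large $N$, take $Z$ and $\lambda$ from Lemma 11, and put
$$s^2=M_kTe^{-2K(T)},\qquad a=\lambda s.$$
Then $a^2\le CM_kTe^{-2K(T)-2K(N)}$. By (12),
$$EG(aZ_0)\le a^2e^{cI_r(a^2)}\frac2{\lambda T}\le C(M_k)\,e^{\Theta(N)}\to0\qquad(N\to\infty).$$
Fix $N\ge k$ so large that $C_1EG(aZ_0)\le\varepsilon_k/2$. Denote the resulting objects by $T_k,s_k,\lambda_k,Z^{(k)}$.

Apply Lemma 12 and put $X^{(k)}=aW$. Since $G(x+y)\le C_1(G(x)+G(y))$, a sufficiently small $\alpha$ ensures that
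$$EG(X_0^{(k)})\le\varepsilon_k,\qquad\big\|S_{T_k}(X^{(k)})/s_k-\lambda_kS_{T_k}(Z^{(k)})\big\|_2\le1/k.\tag{20}$$

Define $X=\sum_{k\geq1}X^{(k)}$. The series converges in $L^2$, and absolutely almost surely. Since $|\sum_kx_k|\le2^j|x_j|$ for some $j$,
$$EG(X_0)\le\sum_kC_1^k\varepsilon_k<\infty.$$
By independence, $\sigma_n^2\ge\operatorname{Var}S_n(X^{(1)})\to\infty$.

For countably many independent pairs of σ-fields, the maximal correlation between the two joins is the supremum of the maximal correlations of the pairs. This is the Csáki–Fischer theorem [5]; see also [4]. With Lemma 12 and (11), it gives $\rho(n)\le r(n)$ for all large $n$.

Finally, consider $S_{T_k}/s_k$. By (19), the components $j<k$ contribute at most $k^{-1/2}$ in $L^2$. The components $j>k$ contribute at most
$$\sum_{j>k}T_k\sqrt{\varepsilon_j}/s_k\le2^{-k}.$$
By (20) and Lemma 11, $S_{T_k}/s_k\Rightarrow\zeta$ and $\sigma_{T_k}^2/s_k^2\to\operatorname{Var}\zeta>0$. Hence
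$$S_{T_k}/\sigma_{T_k}\Rightarrow\zeta/\sqrt{\operatorname{Var}\zeta}.$$
This proves Theorem 2. ∎
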